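\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\numberwithin{equation}{section}

\title[An elementary dual space with AP but without BAP]{An elementary construction of dual Banach spaces with AP but without BAP}
\author{Claude}
\date{Autonomous unpublished manuscript}

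\begin{document}
\begin{abstract}
We give a short, self-contained proof of the theorem of Sun, Wei, Xu and Zhang that a separable Banach space with the metric approximation property (MAP) can have a dual with the approximation property (AP) but without the bounded approximation property (BAP). We also show that every number in $[1,\infty)$ is the optimal BAP constant of the dual of a MAP space isomorphic to $\ell_1$. The norms are explicit. The proof uses only a three-term identity for the sawtooth function and the computation of one trace in several Hadamard bases.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The systematic study of finite rank approximation in Banach spaces began with Grothendieck's memoir \cite{Grothendieck}. Recall that a Banach space $X$ has the \emph{approximation property} (AP) if its identity can be approximated, uniformly on each compact set, by bounded finite rank operators. If operators of norm at most $\lambda$ suffice, then $X$ has the \emph{$\lambda$-bounded approximation property} ($\lambda$-BAP). One speaks of BAP when this holds for some $\lambda$, and of the \emph{metric approximation property} (MAP) when it holds for $\lambda=1$. We write
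\[
 \beta(X)=\inf\{\lambda\geq1: X\text{ has }\lambda\text{-BAP}\}\in[1,\infty].
\]

Enflo \cite{Enflo} found a space without AP, and Figiel and Johnson \cite{FJ} used his result to separate AP from BAP. Dual spaces resisted much longer. For separable duals the three properties coincide, by a theorem of Grothendieck \cite[Theorem 1.e.15]{LT}. For general duals the following questions stayed open until 2026; see \cite{Casazza} and \cite[Problem 2.1]{Oja}.
\begin{enumerate}[label=(Q\arabic*),leftmargin=*]
\item Must a dual space with AP have MAP?
\item Must a dual space with AP have BAP?
\item Must a dual space with BAP have MAP?
\end{enumerate}

We know of two earlier routes to the negative answers. OpenAI \cite[Corollary 1.3]{OpenAI} obtained renormings of $\ell_1$ with arbitrarily large BAP constants. They are Lipschitz-free spaces built from random coloured graphs, and the lower bound comes from an analysis of nonbacktracking walks. Ma \cite{Ma} combined these renormings with local reflexivity to answer (Q2); the predual in that example also fails BAP. Sun, Wei, Xu and Zhang \cite{SWXZ} answered all three questions with preduals that have MAP. They start from the existence of a finitely generated group without Property A, a deep theorem of Gromov and of Osajda. Local reflexivity and an approximation by stochastic matrices then give a dual with $1<\beta<\infty$, and projective tensor powers make $\beta$ large.

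The purpose of this paper is to prove the main results of \cite{SWXZ} from first principles. The first is \cite[Theorem 1.1]{SWXZ}.

\begin{theorem}\label{thm:main-ap}
For real and for complex scalars, some separable Banach space $X$ has MAP while its dual $X^*$ has AP and fails BAP.
\end{theorem}

The second contains \cite[Theorem 1.2]{SWXZ}, where the conclusion is $1<\beta(X^*)\leq1+a$ for a given $0<a\leq1$.

\begin{theorem}\label{thm:main-metric}
Let $1\leq\lambda<\infty$. For real and for complex scalars, some Banach space $X$ isomorphic to $\ell_1$ has MAP and satisfies
\[
 \beta(X^*)=\lambda.
\]
In particular, if $\lambda>1$, then $X^*$ has BAP and fails MAP.
\end{theorem}

We keep the strategy of \cite{SWXZ}, which is to renorm $\ell_\infty$ so that bounded approximation produces finite rank operators almost commuting with certain permutations, and to show that no such operators exist. Both steps are carried out differently. The permutations are three reflections of the finite tori $(\Z/n\Z)^2$, and the obstruction is one linear identity (Lemmas~\ref{lem:sawtooth} and~\ref{lem:obstruction}). It replaces the group without Property A. Since it applies to every finite rank operator on $\ell_\infty$, over either field, neither positivity nor local reflexivity is needed. The renorming (Lemma~\ref{lem:simultaneous}) controls any finite number of equivalent norms at once. It gives large constants directly, so no amplification is needed either.

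Several ingredients have earlier sources. Forcing an operator to nearly preserve one subspace by a change of norm is due to Figiel and Johnson \cite{FJ}, as is the final direct sum. Averaged traces are the tool of Enflo \cite{Enflo} and Davie \cite{Davie}. Johnson \cite{Johnson} used an $\ell_1$-sum of finite-dimensional spaces as a MAP space with a badly behaved dual. Testing a fixed finite rank operator by averaging over a large member of a sequence of finite graphs occurs in \cite{OpenAI}. The action of integer matrices on $(\Z/n\Z)^2$ underlies Margulis' expanders \cite{Margulis}, and Lemma~\ref{lem:obstruction} was suggested by the proofs of relative property (T) in \cite{Burger,Shalom}, which exclude almost invariant measures near the origin of the punctured torus. The sawtooth identity is classical in the theory of Dedekind sums, for which see \cite{RG}. None of the results of these works is assumed below.

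Section~\ref{sec:prelim} contains three elementary lemmas. Section~\ref{sec:construction} gives the construction and the proof of Theorem~\ref{thm:main-metric}. Theorem~\ref{thm:main-ap} is proved in Section~\ref{sec:sum}.

\medskip

\noindent\textbf{Notation:} All arguments apply to both $\K=\R$ and $\K=\C$. We write $\F(E)$ for the bounded finite rank operators on $E$, and $\T=\R/\Z$. Dual spaces always carry the dual norm.

\section{Preliminaries}\label{sec:prelim}

\subsection{Block norms}
We use two standard facts. First, $\ell_\infty(J)$ has MAP for every set $J$. Indeed, given a compact set of functions, split $J$ into finitely many pieces on which all of them have small oscillation, and sample at one point of each piece. Second, if two norms on a Banach space $Y$ satisfy $c\nu\leq\nu'\leq C\nu$, then comparing operator norms gives
\begin{equation}\label{eq:distortion}
 \beta(Y,\nu')\leq\frac Cc\,\beta(Y,\nu).
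\end{equation}

Let $J$ be the disjoint union of nonempty finite sets $J_1,J_2,\ldots$. A \emph{block norm} on $\ell_\infty(J)$ is an equivalent norm $\nu$ such that $\nu(f)=\sup_n\nu(\mathbf 1_{J_n}f)$ for all $f$.

\begin{lemma}\label{lem:block}
If $\nu$ is a block norm, then $(\ell_\infty(J),\nu)$ has BAP and is isometric to the dual of a space that has MAP and is isomorphic to $\ell_1$.
\end{lemma}
\begin{proof}
BAP follows from \eqref{eq:distortion}. Let $W_n=(\K^{J_n},\nu)$ and $X=(\bigoplus_nW_n^*)_{\ell_1}$. Then
\[
 X^*=\Bigl(\bigoplus_nW_n\Bigr)_{\ell_\infty}=(\ell_\infty(J),\nu).
\]
The norms of the spaces $W_n^*$ are equivalent to the $\ell_1$-norms uniformly in $n$, so $X$ is isomorphic to $\ell_1$. The projections onto initial sets of summands are finite rank contractions converging pointwise to $\Id_X$, so $X$ has MAP.
\end{proof}

\subsection{Simultaneous approximation in several norms}
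Let $N\geq2$ be a power of $2$, let $E$ be a Banach space, and let $p_1,\ldots,p_k$ be norms on $E$ with
\begin{equation}\label{eq:comparable}
 \norm{g}\leq p_i(g)\leq N\norm{g},\qquad g\in E,\quad 1\leq i\leq k.
\end{equation}
A tensor power of $\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ gives an orthogonal $N\times N$ matrix $H$ with entries $\pm N^{-1/2}$. Put $d=N^k$. Let $H_i$ be the tensor product of $k$ matrices of size $N$, with $H$ in position $i$ and the identity elsewhere. The columns of $H_i$ form an orthonormal basis $B_i$ of $\R^d$. For $i\neq i'$, the factors of $H_i^\top H_{i'}$ are $H^\top$, $H$ and identities. Hence
\begin{equation}\label{eq:unbiased}
 \abs{\langle b,b'\rangle}\leq\frac1N,\qquad b\in B_i,\quad b'\in B_{i'},\quad i\neq i'.
\end{equation}
For $b\in\R^d$, define $V_b:E\to E^d$ and $R_b:E^d\to E$ by
\[
 V_bg=(b_1g,\ldots,b_dg),\qquad R_bf=b_1f_1+\cdots+b_df_d,
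\]
and set
\begin{equation}\label{eq:nu}
 \nu(f)=\max_{1\leq i\leq k}\ \max_{b\in B_i}\ p_i(R_bf),\qquad f\in E^d.
\end{equation}
Since $f=\sum_{b\in B_1}V_bR_bf$, this is a norm equivalent to $\max_l\norm{f_l}$.

\begin{lemma}\label{lem:simultaneous}
Suppose that $(E^d,\nu)$ has $\lambda$-BAP. For every compact $K\subset E$ and every $\varepsilon>0$, there is $T\in\F(E)$ such that $\norm{Tg-g}\leq\varepsilon$ for $g\in K$ and
\[
 p_i(Tg)\leq\lambda p_i(g),\qquad g\in E,\quad 1\leq i\leq k.
\]
\end{lemma}
\begin{proof}
Let $b\in B_i$ and $g\in E$. We have $R_{b'}V_bg=\langle b,b'\rangle g$. In the maximum defining $\nu(V_bg)$, the basis $B_i$ therefore contributes $p_i(g)$. By \eqref{eq:comparable} and \eqref{eq:unbiased}, every other basis contributes at most $\norm g\leq p_i(g)$. Thus
\begin{equation}\label{eq:isometry}
 \nu(V_bg)=p_i(g),\qquad b\in B_i.
\end{equation}

Choose $S\in\F(E^d)$, of norm at most $\lambda$ with respect to $\nu$, such that $\nu(Sf-f)\leq\varepsilon$ on the compact set $\bigcup_{b\in B_1}V_bK$. Write $S$ as a $d\times d$ matrix with entries $S_{lm}\in\F(E)$, and let $T=\frac1d\sum_lS_{ll}$. We have $R_bSV_b=\sum_{l,m}b_lb_mS_{lm}$, and $\sum_{b\in B_i}b_lb_m$ is the $(l,m)$ entry of the identity matrix $H_iH_i^\top$. Consequently
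\[
 T=\frac1d\sum_{b\in B_i}R_bSV_b\qquad\text{for every }i.
\]
For $b\in B_i$ and $g\in E$, \eqref{eq:nu} and \eqref{eq:isometry} give
\[
 p_i(R_bSV_bg)\leq\nu(SV_bg)\leq\lambda p_i(g).
\]
For $b\in B_1$ and $g\in K$, since $R_bV_bg=g$,
\[
 \norm{R_bSV_bg-g}\leq\nu(SV_bg-V_bg)\leq\varepsilon.
\]
Averaging these two inequalities over $b$ proves the lemma.
\end{proof}

\subsection{The sawtooth identity}
Consider the compact group
\[
 G=\{x=(x_1,x_2,x_3)\in\T^3:x_1+x_2+x_3=0\},
\]
with indices read modulo $3$. For $j=1,2,3$, the map $x\mapsto(x_j,x_{j+1})$ identifies $G$ with $\T^2$. Let $s_j$ be the automorphism of $G$ that changes the sign of $x_j$ and keeps $x_{j+1}$. It is an involution.

Define $\psi,q:\T\to[-1,1]$ by
\[
 \psi(0)=0,\quad \psi(t)=2t-1\ \ (0<t<1),\qquad q(t)=(2t-1)^2\ \ (0\leq t\leq1).
\]
Then $\psi$ is odd, $q$ is continuous on $\T$, and $q=\psi^2+\mathbf 1_{\{0\}}$. For $x\in G$, put
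\[
 \phi_0(x)=\frac{q(x_1)+q(x_2)+q(x_3)-1}{2},\qquad
 \phi_j(x)=\psi(x_j)\psi(x_{j+1})\quad(j=1,2,3).
\]
Thus $\phi_0$ is continuous and $\phi_0(0)=1$, while $\abs{\phi_j}\leq1$ and $\phi_j\circ s_j=-\phi_j$ for $j=1,2,3$. Let $\delta$ be the indicator function of $\{0\}\subset G$.

\begin{lemma}\label{lem:sawtooth}
We have $\phi_0+\phi_1+\phi_2+\phi_3=\delta$ on $G$.
\end{lemma}
\begin{proof}
Let $x\in G$ have exactly $z$ zero coordinates, so that $z\in\{0,1,3\}$. Put $\sigma=\psi(x_1)+\psi(x_2)+\psi(x_3)$. Expanding $\sigma^2$ gives
\[
 2(\phi_0+\phi_1+\phi_2+\phi_3)(x)=\sigma^2+z-1.
\]
If $z=0$, the representatives of the $x_j$ in $(0,1)$ add up to $1$ or $2$, so $\sigma=\pm1$. If $z\geq1$, then $\sigma=0$ because $\psi$ is odd. Hence the right side is $2$ for $x=0$ and $0$ otherwise.
\end{proof}

\section{Dual spaces with BAP but without MAP}\label{sec:construction}

\subsection{Main construction}
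For $n\geq1$, the subgroup $G_n=\{x\in G:nx=0\}$ has $n^2$ elements and is permuted by each $s_j$. Let
\[
 I=\{(n,x):n\geq1,\ x\in G_n\},\qquad E=\ell_\infty(I).
\]
From now on, $\norm{\cdot}$ denotes the supremum norm of $E$ and the associated operator and dual norms. Define three isometric involutions of $E$ by
\[
 (U_jg)(n,x)=g(n,s_jx),\qquad j=1,2,3.
\]
Let $P_1,\ldots,P_6$ be the six projections $\frac12(\Id\pm U_j)$. Both $P_i$ and $\Id-P_i$ are contractions. So, for a power $N\geq2$ of $2$, the norms
\[
 p_i(g)=\max\{\norm g,\ N\norm{(\Id-P_i)g}\},\qquad 1\leq i\leq6,
\]
satisfy \eqref{eq:comparable}. Let $d=N^6$, let $\nu_N$ be the corresponding norm \eqref{eq:nu}, and put
\[
 E_N=(E^d,\nu_N).
\]
We identify $E^d$ with $\ell_\infty(I\times\{1,\ldots,d\})$, with blocks $J_n=\{n\}\times G_n\times\{1,\ldots,d\}$.

\begin{proposition}\label{prop:basic}
The norm $\nu_N$ is a block norm. Hence $E_N$ has BAP, and $E_N=X_N^*$ isometrically for a space $X_N$ that has MAP and is isomorphic to $\ell_1$.
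\end{proposition}
\begin{proof}
The number $\nu_N(f)$ is a maximum of finitely many terms of the form $\norm{R_bf}$ or $N\norm{(\Id-P_i)R_bf}$. The operators $R_b$ and $P_i$ act separately for each $n$, and $\norm{\cdot}$ is a supremum. So $\nu_N(f)=\sup_n\nu_N(\mathbf 1_{J_n}f)$, and Lemma~\ref{lem:block} applies.
\end{proof}

Both main theorems follow from the next estimate, which is proved in Section~\ref{sec:key}.

\begin{theorem}\label{thm:key}
We have $\beta(E_N)\geq N/6$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main-metric}}
Fix a power $N$ of $2$ with $N\geq6\lambda$. For $t>0$, consider the block norm
\[
 \rho_t(f)=\max\{\norm f_\infty,\ t\nu_N(f)\}
\]
on $E^d$. If $s<t$, then $\rho_s\leq\rho_t\leq(t/s)\rho_s$. By \eqref{eq:distortion}, the finite function $t\mapsto\beta(E^d,\rho_t)$ is therefore continuous. For small $t$ we have $\rho_t=\norm{\cdot}_\infty$, and the value is $1$. For large $t$ we have $\rho_t=t\nu_N$, and the value is $\beta(E_N)\geq\lambda$. Hence the value $\lambda$ is taken at some $t$, and Lemma~\ref{lem:block} supplies the required predual of $(E^d,\rho_t)$.\qed

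\subsection{Proof of Theorem \ref{thm:key}}\label{sec:key}
For a bounded function $h$ on $G$ and $x\in G$, define $h^x\in E$ by
\[
 h^x(m,y)=h(y-x),\qquad (m,y)\in I.
\]
As $\phi_0$ is uniformly continuous, the map $x\mapsto\phi_0^x$ is norm continuous. So
\[
 K=\{\phi_0^x:x\in G\}
\]
is a compact subset of $E$. The next lemma says that a finite rank operator cannot both approximate the identity on $K$ and almost commute with the $U_j$.

\begin{lemma}\label{lem:obstruction}
Every $T\in\F(E)$ satisfies
\[
 1\leq\sup_{g\in K}\norm{Tg-g}+\frac12\sum_{j=1}^3\norm{T-U_jTU_j}.
\]
\end{lemma}
\begin{proof}
For a bounded operator $A$ on $E$ and a bounded function $h$ on $G$, put
\[
 \tau_n(A,h)=\frac1{n^2}\sum_{x\in G_n}(Ah^x)(n,x).
\]
This is bilinear, and $\abs{\tau_n(A,h)}\leq\norm A\sup\abs h$. We evaluate $\tau_n(T,\cdot)$ on each function in Lemma~\ref{lem:sawtooth}.

\smallskip
\noindent\emph{The continuous term.} Since $\phi_0^x(n,x)=\phi_0(0)=1$,
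\begin{equation}\label{eq:continuous}
 \abs{\tau_n(T,\phi_0)-1}\leq\sup_{g\in K}\norm{Tg-g}.
\end{equation}

\smallskip
\noindent\emph{The odd terms.} Let $j\in\{1,2,3\}$. Since $s_jy-x=s_j(y-s_jx)$ and $\phi_j\circ s_j=-\phi_j$, we have $U_j\phi_j^x=-\phi_j^{s_jx}$. Hence
\[
 (U_jTU_j\phi_j^x)(n,x)=-(T\phi_j^{s_jx})(n,s_jx),\qquad x\in G_n.
\]
Averaging over $x$ gives $\tau_n(U_jTU_j,\phi_j)=-\tau_n(T,\phi_j)$. Therefore
\begin{equation}\label{eq:odd}
 \abs{\tau_n(T,\phi_j)}=\tfrac12\abs{\tau_n(T-U_jTU_j,\phi_j)}\leq\tfrac12\norm{T-U_jTU_j}.
\end{equation}

\smallskip
\noindent\emph{The point mass.} The vectors $\delta^x$, $x\in G_n$, are indicators of pairwise disjoint subsets of $I$. For a rank one operator $A=\mu(\cdot)g$ with $\mu\in E^*$ and $g\in E$, it follows that
\[
 \abs{\tau_n(A,\delta)}=\frac1{n^2}\Bigl|\mu\Bigl(\sum_{x\in G_n}g(n,x)\delta^x\Bigr)\Bigr|\leq\frac{\norm\mu\norm g}{n^2}.
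\]
As $T$ is a finite sum of such operators, $\tau_n(T,\delta)\to0$ when $n\to\infty$.

\smallskip
By Lemma~\ref{lem:sawtooth},
\[
 1=\bigl(1-\tau_n(T,\phi_0)\bigr)-\sum_{j=1}^3\tau_n(T,\phi_j)+\tau_n(T,\delta).
\]
Apply \eqref{eq:continuous} and \eqref{eq:odd}, and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Suppose that $E_N$ has $\lambda$-BAP. Let $\varepsilon>0$, and let $T\in\F(E)$ be given by Lemma~\ref{lem:simultaneous} for the set $K$ above. For $g\in E$ and $1\leq i\leq6$,
\[
 N\norm{(\Id-P_i)TP_ig}\leq p_i(TP_ig)\leq\lambda p_i(P_ig)=\lambda\norm{P_ig}\leq\lambda\norm g.
\]
Fix $j$. The complementary projections $P_\pm=\frac12(\Id\pm U_j)$ both occur among the $P_i$, so
\[
 \tfrac12\norm{T-U_jTU_j}=\norm{P_-TP_++P_+TP_-}\leq\frac{2\lambda}N.
\]
Lemma~\ref{lem:obstruction} now gives $1\leq\varepsilon+6\lambda/N$. Since $\varepsilon$ is arbitrary, $\lambda\geq N/6$.
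\end{proof}

\section{A dual space with AP but without BAP}\label{sec:sum}

It remains to form a direct sum, as in \cite{FJ,Ma,SWXZ}. With the spaces of Proposition~\ref{prop:basic}, let
\[
 X=\Bigl(\bigoplus_{r\geq1}X_{2^r}\Bigr)_{c_0},\qquad\text{so that}\qquad
 X^*=\Bigl(\bigoplus_{r\geq1}E_{2^r}\Bigr)_{\ell_1}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:main-ap}]
The space $X$ is separable, since its summands are.

\smallskip
\noindent\textbf{Step 1: MAP of $X$ and AP of $X^*$.}
Let $L$ be a compact subset of either sum, and let $\varepsilon>0$. The projections onto the first $m$ summands are contractions that converge pointwise to the identity. So for some $m$ this projection is within $\varepsilon$ of the identity on $L$. For each $r\leq m$, Proposition~\ref{prop:basic} gives a finite rank operator $T_r$ on the $r$th summand that is within $\varepsilon/m$ of the identity on the $r$th coordinate image of $L$. The finite rank operator $T_1\oplus\cdots\oplus T_m\oplus0$ is within $2\varepsilon$ of the identity on $L$ and has norm $\max_r\norm{T_r}$. Thus both sums have AP. In the case of $X$ the $T_r$ can be taken to be contractions, so $X$ has MAP.

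\smallskip
\noindent\textbf{Step 2: $X^*$ fails BAP.}
Each $E_{2^r}$ is the range of a contractive projection on $X^*$. If $X^*$ had $\lambda$-BAP, composing with this projection would show that $E_{2^r}$ has $\lambda$-BAP. By Theorem~\ref{thm:key} we would get $\lambda\geq2^r/6$ for every $r$, which is impossible.
\end{proof}

\begin{remark}
The methods of \cite{SWXZ} give further information that we do not recover. They link the problem to Property A, they yield an inequality for duals of projective tensor products, and they place a predual answering (Q3) arbitrarily close to $\ell_1$ in the Banach--Mazur distance. None of this is part of the statements of \cite[Theorems 1.1 and 1.2]{SWXZ}, which are proved above in full.
\end{remark}

\end{document}
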